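\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\sgn}{sgn}

\title{Dimensions of Submanifolds in Groups of Heisenberg Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
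We determine the largest dimension of a horizontal submanifold of any group of Heisenberg type, up to an additive constant depending only on the dimension of the centre. The answer is exact when the centre has dimension at most $6$, and for infinitely many groups in every other dimension. For the octonionic Heisenberg group of dimension $8p+7$ it is $11p/4$ whenever $8$ divides $p$. This solves Gromov's dimension comparison problem for smooth submanifolds of these groups, with the same precision. We also solve the corresponding problem about isotropic subspaces of complex spinors exactly, in all dimensions at least $3$.
\end{abstract}

\section{Introduction}

A submanifold of a Carnot group has two dimensions: its dimension as a manifold, and its Hausdorff dimension for the Carnot--Carath\'eodory metric. Gromov \cite[Section 0.6]{Gromov} raised the problem of comparing them. For arbitrary subsets, with Euclidean Hausdorff dimension in place of the dimension of a manifold, the problem was solved in all Carnot groups by Balogh, Tyson and Warhurst \cite{BTW}. Their answer depends only on the dimensions of the layers of the Lie algebra. For submanifolds the answer depends on the bracket. The first thing to decide is when the two dimensions can agree, that is, how large a \emph{horizontal} submanifold can be.

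The closest relatives of the Heisenberg groups are Kaplan's groups of Heisenberg type \cite{Kaplan}. Such a group is built from a module $\fv$ over the real Clifford algebra $\Cl_m$. Its horizontal space is $\fv$ and its centre is $\RR^m$. Write $N=\dim\fv$, and let $h(\fv)$ be the largest dimension of a horizontal submanifold. Elementary arguments give
\[\frac{N}{m+1}\le h(\fv)\le \frac N2 .\]
Kaplan, Levstein, Saal and Tiraboschi \cite{KLST} classified the horizontal subgroups of dimension $N/2$ and gave examples of maximal ones of smaller dimension. The quaternionic Heisenberg groups attain the lower bound. To our knowledge the general value was not known even to leading order in $N$. The first open family consists of the octonionic Heisenberg groups $H^p_\OO=\OO^p\oplus\operatorname{Im}\OO$, for which the bounds above are $p$ and $4p$.

Here is an informal account of what we prove. Precise statements follow.
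\begin{itemize}
\item The gap between $h(\fv)$ and $N/2$ is unchanged when we add a $\ZZ/2$-graded Clifford module to $\fv$. For fixed $m$ it is therefore bounded, unless $m\equiv 3\pmod 4$.
\item For $m\equiv 3\pmod 4$ the gap is bounded below by the signature of a quadratic form on the tensor product of $\fv$ with a spinor module.
\item This bound is attained by an explicit space of exterior forms of low degree.
\end{itemize}

\begin{remark}
We do not obtain the exact value of $h(\fv)$ for every $\fv$. A bounded additive ambiguity remains in two cases: for $m\equiv 3\pmod 4$, $m\ge 7$, when the divisibility condition in Theorem \ref{intro_main} fails, and for $m\equiv 5,6\pmod 8$, $m\ge 13$, when $\fv$ has an odd number of irreducible summands. We also consider only smooth submanifolds, and not arbitrary sets of a given topological dimension.
\end{remark}

\subsection{Horizontal submanifolds}

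Let $J_1,\dots,J_m$ be the operators on $\fv$ given by the generators of $\Cl_m$, and let $\ell$ be the number of irreducible summands of $\fv$. The first part of the following theorem is due to \cite{KLST}, and is included to complete the list.

\begin{theorem}[See Corollary \ref{bounded_cor}, Theorem \ref{main_thm} and Section \ref{dim56}] \label{intro_main}
$ $
\begin{enumerate}
\item If $m\equiv 0,1,2,4\pmod 8$, or if $m\equiv 5,6\pmod 8$ and $\ell$ is even, then $h(\fv)=N/2$.
\item If $m\equiv 5,6\pmod 8$ and $\ell$ is odd, then $h(\fv)=N/2-c_m$ for a positive integer $c_m$ depending only on $m$. We have $c_5=c_6=2$.
\item If $m=2n+1\equiv 3\pmod 4$ and $\tau=|\tr(J_1\cdots J_m)|$, then
\[h(\fv)\le \frac N2-\frac{\tau}{2^m}\binom{2n}{n}.\]
Equality holds if $2^{m-1}$ divides $\tau$. The two sides always differ by less than $2^{m-2}$.
\end{enumerate}
\end{theorem}

For $m=7$ we can reduce the error considerably.

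\begin{theorem}[See Corollary \ref{oct_cor}]
The largest dimension of a horizontal submanifold of $H^p_\OO$ lies between $\lfloor 11p/4\rfloor-4$ and $\lfloor 11p/4\rfloor$. It equals $11p/4$ if $8$ divides $p$.
\end{theorem}

Note that this exceeds the prediction of a dimension count. By the theorem of Buhler, Gupta and Harris \cite{BGH}, seven generic skew forms on $\CC^{8p}$ have no common isotropic subspace of dimension greater than $(16p+7)/9$.

We also show that $h(\fv)/N$ tends to $1/2$ as $m\to\infty$, uniformly over all nonzero modules, including the irreducible ones (Proposition \ref{large_prop}).

\subsection{Dimension comparison}

The Hausdorff dimension of a $k$-dimensional submanifold is $k+j$ for an integer $j$ with $0\le j\le m$. Applying Theorem \ref{intro_main} to the restriction of $\fv$ to $\Cl_{m-j}$ tells us which $k$ occur for a given $j$.

\begin{theorem}[See Theorem \ref{comparison_thm} and Corollary \ref{restriction_cor}]
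The group of Heisenberg type associated to $\fv$ contains a smooth submanifold of dimension $k$ and Hausdorff dimension $k+j$ if and only if $0\le j\le m$ and $0\le k-j\le h_j(\fv)$. Here $h_0(\fv)=h(\fv)$, $h_m(\fv)=N$, and for $0<j<m$
\[h_j(\fv)=\begin{cases} N/2-c_{m-j} & \text{if $\ell$ is odd and $(m \bmod 8,\,j)$ is $(6,1)$, $(7,1)$ or $(7,2)$},\\ N/2&\text{otherwise}.\end{cases}\]
\end{theorem}

The underlying linear algebra problem also makes sense over $\CC$, where it asks for the largest space of spinors on which a vector-valued pairing vanishes. For a symmetric pairing this is the largest abelian odd subalgebra of a supertranslation algebra. We solve the complex problem exactly in Theorem \ref{complex_thm}, by reducing it to a theorem of Kleitman \cite{Kleitman}.

\subsection{Structure of the paper}

Section \ref{geometry_section} contains all the metric geometry that we need. Its results are standard in substance, and reduce dimension comparison to a question about isotropic subspaces.

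Section \ref{clifford_section} is purely algebraic. We recall the classification of Clifford modules in Section \ref{hyperbolic_section} and prove a cancellation theorem in Section \ref{cancellation_section}. The upper bound is in Section \ref{signature_section} and the matching construction is in Section \ref{extremal_section}. Sections \ref{large_section} and \ref{complex_section} treat large centres and complex spinors.

Section \ref{catalogue_section} works out the answer for centres of dimension $1$ to $12$.

\section{Submanifolds and Isotropic Subspaces} \label{geometry_section}

All vector spaces are finite-dimensional, and they are real except in Section \ref{complex_section}. Submanifolds are nonempty, smooth and embedded.

\subsection{Groups of Heisenberg Type}

Let $m\ge1$ and let $\Cl_m$ be the real algebra with anticommuting generators $e_1,\dots,e_m$ of square $-1$.

\begin{definition}
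A \emph{Clifford module} is a Euclidean space $\fv$ with skew-symmetric operators $J_1,\dots,J_m$ which anticommute and square to $-1$. For $z\in\fz=\RR^m$ we put $J_z=\sum z_iJ_i$, and we define a bracket $\fv\times\fv\to\fz$ by
\[\langle [x,y],z\rangle=\langle J_zx,y\rangle .\]
The associated \emph{group of Heisenberg type} is $G=\fv\oplus\fz$ with the product
\[(x,z)(x',z')=\left(x+x',\,z+z'+\tfrac12[x,x']\right).\]
\end{definition}

Every $\Cl_m$-module admits such an inner product, by averaging. By polar decomposition, isomorphic modules are isometrically isomorphic.

\begin{definition}
A subspace $L\subset\fv$ is \emph{isotropic} if $[L,L]=0$, or equivalently if $J_iL\perp L$ for all $i$. Let $h(\fv)$ be the largest dimension of an isotropic subspace. The \emph{defect} of $\fv$ is
\[\df(\fv)=\dim\fv-2h(\fv).\]
For $0\le j\le m$ let $h_j(\fv)$ be the largest dimension of a subspace $L$ such that $[L,L]$ spans a space of dimension at most $j$.
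\end{definition}

The defect is nonnegative because $L\perp J_1L$, and clearly
\begin{equation}\label{subadditive}
\df(\fv\oplus\fv')\le\df(\fv)+\df(\fv').
\end{equation}
Any vector orthogonal to $L+\sum J_iL$ can be added to an isotropic subspace $L$. This gives the bound $h(\fv)\ge N/(m+1)$ quoted in the introduction.

The group $\mathrm{Spin}(m)$ acts on $\fv$ and $\fz$ preserving the bracket, and it is transitive on the subspaces of $\fz$ of a given dimension. So for $j<m$ we have
\begin{equation}\label{restriction}
h_j(\fv)=h\left(\fv|_{\Cl_{m-j}}\right),
\end{equation}
while $h_m(\fv)=\dim \fv$.

\subsection{Hausdorff Dimension}

The Carnot--Carath\'eodory distance $d(g,g')$ is comparable to $\max(|x|,|z|^{1/2})$, where $g^{-1}g'=(x,z)$. The horizontal distribution is the kernel of the left-invariant $\fz$-valued form
\[\theta=dz-\tfrac12[x,dx],\qquad\text{for which}\qquad d\theta(X,Y)=-[dx(X),dx(Y)].\]
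For a submanifold $M\subset G$ let $j(M)$ be the maximal rank of $\theta$ on a tangent space of $M$. Thus $M$ is horizontal if and only if $j(M)=0$.

The following is the step two case of a formula stated in \cite[Section 0.6.B]{Gromov}; see \cite{MagnaniVittone} for finer results. We include the short proof.

\begin{lemma}\label{hausdorff_lemma}
A $k$-dimensional submanifold $M\subset G$ has Hausdorff dimension $k+j(M)$.
\end{lemma}
\begin{proof}
Write $j=j(M)$. Let $\phi\colon Q\to M$ be a smooth embedding of a closed cube $Q\subset \RR^k$, and let $\theta_a\colon\RR^k\to\fz$ be the value of $\phi^*\theta$ at $a$. By Taylor's theorem we have, uniformly on $Q$,
\begin{equation}\label{taylor}
\phi(a)^{-1}\phi(b)=\left(O(|b-a|),\ \theta_a(b-a)+O(|b-a|^2)\right).
\end{equation}
Fix $a$ and let $|b-a|\le r<1$. The second component of \eqref{taylor} lies within $O(r^2)$ of a ball of radius $O(r)$ in a subspace of dimension at most $j$. The points $\phi(b)$ can therefore be covered by $O(r^{-j})$ sets of $d$-diameter $O(r)$. So $\phi(Q)$ is covered by $O(r^{-k-j})$ such sets. Countably many cubes cover $M$, which proves the upper bound.

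For the lower bound choose $Q$ so that $\theta_a$ has rank $j$ for all $a\in Q$. On compact sets the Euclidean distance is bounded by a multiple of $d$. So $d(\phi(a),\phi(b))\le r$ implies $|b-a|=O(r)$, and then $|\theta_a(b-a)|=O(r^2)$ by \eqref{taylor}. The set of such $b$ has Lebesgue measure $O(r^{k+j})$. The mass distribution principle shows that $\phi(Q)$ has dimension at least $k+j$.
\end{proof}

\begin{theorem}\label{comparison_thm}
The group $G$ contains a submanifold of dimension $k$ and Hausdorff dimension $k+j$ if and only if $0\le j\le m$ and $0\le k-j\le h_j(\fv)$. In particular $h(\fv)$ is the largest dimension of a horizontal submanifold.
\end{theorem}
\begin{proof}
Let $M$ be such a submanifold, so that $j=j(M)$ by Lemma \ref{hausdorff_lemma}. Choose $g\in M$ at which $\theta|_M$ has rank $j$. Near $g$ its kernel is a distribution $E$ of rank $k-j$. For sections $X,Y$ of $E$, the vector
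\[[dx(X),dx(Y)]=-d\theta(X,Y)\]
is the value of $\theta$ on the commutator of $X$ and $Y$, which is tangent to $M$. Since $dx$ is injective on $\ker\theta$, the space $L=dx(E_g)$ has dimension $k-j$. Its brackets lie in the $j$-dimensional space $\theta(T_gM)$.

Conversely, suppose $\dim L=k-j$, $\dim Z=j$ and $[L,L]\subset Z$. Then $L\oplus Z$ is a $k$-dimensional subgroup on which $\theta$ has rank $j$.
\end{proof}

\begin{remark}
The number $h(\fv)$ has two further meanings. The largest abelian subalgebra of the Lie algebra of $G$ has dimension $m+h(\fv)$. By a theorem of Magnani \cite{Magnani}, $G$ is purely $k$-unrectifiable exactly when $k>h(\fv)$.
\end{remark}

\section{Clifford Modules and Signatures}\label{clifford_section}

We now turn to the computation of the defect. For $A\subset[m]=\{1,\dots,m\}$ let $J_A$ be the product of the $J_i$ with $i\in A$, in increasing order, and define $e_A$ similarly. These operators are orthogonal and satisfy
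\begin{equation}\label{signs}
J_AJ_B=(-1)^{|A||B|-|A\cap B|}J_BJ_A,\qquad J_A^2=(-1)^{|A|(|A|+1)/2}.
\end{equation}

\begin{lemma}\label{trace_lemma}
If $A$ is a nonempty proper subset of $[m]$, then $\tr J_A=0$.
\end{lemma}
\begin{proof}
Choose $i\in A$ if $|A|$ is even and $i\notin A$ if $|A|$ is odd. Then $J_iJ_AJ_i^{-1}=-J_A$.
\end{proof}

\subsection{Hyperbolic Modules}\label{hyperbolic_section}

We use the following facts from \cite[Sections 4 and 5]{ABS}.
\begin{itemize}
\item The irreducible $\Cl_m$-modules have dimension $\delta_m$, where $(\delta_0,\dots,\delta_7)=(1,2,4,4,8,8,8,8)$ and $\delta_{m+8}=16\delta_m$.
\item If $m\not\equiv 3\pmod 4$ there is one irreducible module $S$. If $m\equiv 3\pmod 4$ there are two, $S_+$ and $S_-$, on which $e_{[m]}$ acts by $1$ and $-1$.
\item Taking the even part identifies $\ZZ/2$-graded $\Cl_m$-modules with $\Cl_{m-1}$-modules. So the dimensions of graded modules are exactly the multiples of $2\delta_{m-1}$.
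\end{itemize}

\begin{definition}
A Clifford module is \emph{hyperbolic} if its defect is zero.
\end{definition}

\begin{prop}[See \cite{KLST}]\label{hyperbolic_prop}
A Clifford module is hyperbolic if and only if it admits a $\ZZ/2$-grading for which the $J_i$ are odd. This is the case
\begin{itemize}
\item for every module if $m\equiv 0,1,2,4\pmod 8$,
\item for $S^{\oplus\ell}$ exactly when $\ell$ is even, if $m\equiv 5,6\pmod 8$,
\item for $S_+^{\oplus p}\oplus S_-^{\oplus q}$ exactly when $p=q$, if $m\equiv 3\pmod 4$.
\end{itemize}
\end{prop}
\begin{proof}
If $L$ is isotropic of half the dimension, then $J_iL=L^\perp$ and $J_iL^\perp=L$ for all $i$, which gives a grading. Conversely, on a graded module we may choose the inner product so that the two summands are orthogonal. Both are then isotropic.

In the first case $2\delta_{m-1}=\delta_m$, and in the other two $2\delta_{m-1}=2\delta_m$. This settles the first two cases, where a module is determined by its dimension. In the third case $J_{[m]}$ is odd for any grading, so it has trace zero and $p=q$. In particular a graded module of dimension $2\delta_m$ is isomorphic to $S_+\oplus S_-$, which gives the converse.
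\end{proof}

\subsection{Cancellation}\label{cancellation_section}

The next statement is an analogue of Witt cancellation for the system of forms $\langle J_i-,-\rangle$.

\begin{theorem}\label{cancellation_thm}
If $\fu$ is hyperbolic, then $\df(\fv\oplus\fu)=\df(\fv)$.
\end{theorem}
\begin{proof}
One inequality is \eqref{subadditive}. For the other, write $\fu=\fu_+\oplus\fu_-$ with both summands isotropic, and let $L\subset\fv\oplus\fu$ be isotropic. Define the following three subspaces:
\begin{itemize}
\item $L_+=L\cap\fu_+$,
\item $L_0$, the projection of $L\cap(\fv\oplus\fu_+)$ to $\fv$,
\item $L_-$, the projection of $L$ to $\fu_-$.
\end{itemize}
Their dimensions add up to $\dim L$. Since $[\fv\oplus\fu_+,\fu_+]=0$, the space $L_0$ is isotropic and $[L_+,L_-]=0$. The form $\langle J_1-,-\rangle$ pairs $\fu_+$ and $\fu_-$ perfectly, so $\dim L_++\dim L_-\le\frac12\dim\fu$. Hence $\dim L\le h(\fv)+\frac12\dim\fu$.
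\end{proof}

For $m\equiv 5,6\pmod 8$ define $c_m=\frac12\df(S)$. It is a positive integer by Proposition \ref{hyperbolic_prop}.

\begin{corollary}\label{bounded_cor}
Let $\fv=S^{\oplus \ell}$, where $m\not\equiv 3\pmod 4$. Then $h(\fv)=N/2-c_m$ if $m\equiv 5,6\pmod 8$ and $\ell$ is odd, and $h(\fv)=N/2$ otherwise.
\end{corollary}

\begin{corollary}\label{restriction_cor}
Let $m$ be arbitrary and $0<j<m$. Then $h_j(\fv)=N/2-c_{m-j}$ if $\ell$ is odd and $(m\bmod 8,\,j)$ is $(6,1)$, $(7,1)$ or $(7,2)$. Otherwise $h_j(\fv)=N/2$.
\end{corollary}
\begin{proof}
We use \eqref{restriction}. If $m-j\equiv 3\pmod 4$, then $\tr J_{[m-j]}=0$ by Lemma \ref{trace_lemma}, so the restriction is hyperbolic. The restriction therefore fails to be hyperbolic exactly when $m-j\equiv 5,6\pmod 8$ and its number of summands $\ell\delta_m/\delta_{m-j}$ is odd. This means that $\ell$ is odd and $\delta_m=\delta_{m-j}$, which gives the listed cases.
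\end{proof}

\subsection{The Signature Bound}\label{signature_section}

In this section and the next, $m=2n+1$ with $n$ odd. For $\fv=S_+^{\oplus p}\oplus S_-^{\oplus q}$ we put
\[\tau(\fv)=|\tr J_{[m]}|=|p-q|\,\delta_m .\]

Each single form $\langle J_z-,-\rangle$ with $z\ne0$ is symplectic, and only shows that the defect is nonnegative. We get more by taking a linear combination of the $J_i$ whose coefficients are themselves Clifford generators. The result is a symmetric operator, and its signature is an obstruction.

\begin{theorem}\label{signature_thm}
We have
\[\df(\fv)\ge \frac{\tau(\fv)}{2^{m-1}}\binom{2n}{n}.\]
\end{theorem}
\begin{proof}
Let $X_1,\dots,X_m$ be the generators acting on $S_+$. On $\fv\otimes S_+$ consider
\[T_i=J_i\otimes X_i,\qquad D=T_1+\dots+T_m .\]
The $T_i$ are commuting symmetric involutions. For $s\in\{\pm1\}^m$ let $E_s$ be the subspace on which $T_i=s_i$ for all $i$. Its dimension is the trace of $\prod_i(1+s_iT_i)/2$. When we expand this product, Lemma \ref{trace_lemma} leaves only the terms indexed by the empty set and by $[m]$. Therefore
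\[\dim E_s=2^{-m}\delta_m\left(N+s_1\cdots s_m\tr J_{[m]}\right).\]
The operator $D$ acts on $E_s$ by $s_1+\dots+s_m$, which is nonzero because $m$ is odd. So $\langle D-,-\rangle$ is a nondegenerate symmetric form, of signature
\[\sum_s\sgn(s_1+\dots+s_m)\dim E_s .\]
Pair the terms $s$ and $-s$. The contributions of $N$ cancel, and those of $\tr J_{[m]}$ are equal. The sum $s_1+\dots+s_m$ is positive exactly when at most $n$ entries are negative. The signature is thus
\[2^{1-m}\delta_m\tr J_{[m]}\sum_{i=0}^n(-1)^i\binom{2n+1}{i},\]
and Pascal's rule gives
\begin{equation}\label{binomial}
\sum_{i=0}^n(-1)^i\binom{2n+1}{i}=(-1)^n\binom{2n}{n}.
\end{equation}

Now let $L\subset\fv$ be isotropic. Then $\langle D-,-\rangle$ vanishes on $L\otimes S_+$. This subspace meets every definite subspace trivially, so its dimension is at most the smaller of the two indices of inertia. In other words $\delta_m(N-2\dim L)$ is at least the absolute value of the signature. Dividing by $\delta_m$ proves the claim.
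\end{proof}

\begin{remark}
Bounding an isotropic subspace by an index of inertia is the principle behind Cvetkovi\'c's bound for independent sets in graphs \cite{Cvetkovic}. Huang, Klurman and Pohoata \cite{HKP} applied it to the hypercube to reprove Kleitman's theorem. Tensoring with $S_+$ brings our problem into the range of that method. For the diagonal action of $\mathrm{Spin}(m)$ the space $S_+\otimes S_+$ consists of exterior forms, as in Witten's twisting construction \cite{Witten}. It has a basis indexed by pairs of antipodal vertices of a cube, which we use next.
\end{remark}

\subsection{Extremal Subspaces}\label{extremal_section}

Give $\Cl_m$ the inner product for which the $e_A$ are orthonormal. Left multiplication by $e_i$ is orthogonal and has square $-1$, so it is skew-symmetric. The element $e_{[m]}$ is a central involution. Let
\[U=\Cl_m\,(1+e_{[m]}).\]
This is a Clifford module of dimension $2^{m-1}$ on which $e_{[m]}$ acts by $1$. It is therefore a sum of copies of $S_+$, and $\tau(U)=2^{m-1}$.

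\begin{prop}\label{extremal_prop}
We have $\df(U)=\binom{2n}{n}$.
\end{prop}
\begin{proof}
Put $u_A=e_A(1+e_{[m]})=e_A\pm e_{[m]\setminus A}$. The vectors $u_A$ with $|A|\le n$ form an orthogonal basis of $U$, and $e_iu_A=\pm u_{A\triangle\{i\}}$. Let
\[L=\operatorname{span}\{u_A : |A|\le n,\ |A|\text{ even}\}.\]
Since $n$ is odd, each of these sets has $|A|\le n-1$. So $A\triangle\{i\}$ has odd size at most $n$, and $e_iu_A$ is orthogonal to $L$. Thus $L$ is isotropic. By \eqref{binomial},
\[\dim U-2\dim L=-\sum_{i=0}^n(-1)^i\binom{2n+1}{i}=\binom{2n}{n}.\]
Theorem \ref{signature_thm} shows that there is no larger isotropic subspace.
\end{proof}

We can now finish the proof of the third part of Theorem \ref{intro_main}.

\begin{theorem}\label{main_thm}
For every Clifford module $\fv$ we have
\[0\le\df(\fv)-\frac{\tau(\fv)}{2^{m-1}}\binom{2n}{n}<2^{m-1},\]
and the middle term is zero if $2^{m-1}$ divides $\tau(\fv)$.
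\end{theorem}
\begin{proof}
The first inequality is Theorem \ref{signature_thm}. Replacing every $J_i$ by $-J_i$ exchanges $S_+$ and $S_-$ and preserves isotropic subspaces, so we may assume $p\ge q$. Write $\tau(\fv)=2^{m-1}a+b$ with $0\le b<2^{m-1}$. Then
\[\fv\cong(S_+\oplus S_-)^{\oplus q}\oplus U^{\oplus a}\oplus\fv',\qquad\dim\fv'=b .\]
By \eqref{subadditive} and Propositions \ref{hyperbolic_prop} and \ref{extremal_prop}, we get $\df(\fv)\le a\binom{2n}{n}+b$.
\end{proof}

\subsection{Large Centres}\label{large_section}

The module $U$ has many irreducible summands, so the previous construction says little about small modules. The following weaker estimate applies to all modules and all $m\ge 6$.

\begin{prop}\label{large_prop}
Let $l$ be a positive multiple of $4$ with $\binom l2\le m$. Then
\[\df(\fv)\le 2^{1-l}\binom{l}{l/2}N .\]
In particular $h(\fv)=\left(\frac12-O(m^{-1/4})\right)N$, with an absolute implied constant.
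\end{prop}
\begin{proof}
Label $\binom l2$ of the generators by the edges of the complete graph on $l$ vertices. For each vertex $a$ let $T_a$ be the product of the $l-1$ generators on the edges at $a$. We have $l-1\equiv 3\pmod 4$, and two such products share one factor. By \eqref{signs} the $T_a$ are commuting orthogonal involutions.

Each labelled generator occurs twice in $T_1\cdots T_l$, so this product is $\pm1$. After changing the sign of $T_1$ we may assume that it is $1$. The product over a nonempty proper set of vertices is $\pm J_A$, where $A$ is the corresponding cut of the graph. It has trace zero by Lemma \ref{trace_lemma}. Hence the joint eigenspace $\fv_s$ for $s\in\{\pm1\}^l$ has dimension $2^{1-l}N$ if $\prod s_a=1$, and is zero otherwise. In the first case $|s|=\sum s_a$ is a multiple of $4$.

An unlabelled generator anticommutes with all the $T_a$. The generator on the edge $\{a,b\}$ commutes with $T_a$ and $T_b$ and anticommutes with the others. So every generator maps $\fv_s$ to an eigenspace $\fv_{s'}$ with $|s'|\le 4-|s|$. It follows that $L=\bigoplus_{|s|\ge4}\fv_s$ is isotropic. By the symmetry $s\mapsto-s$, the number $N-2\dim L$ is the total dimension of the $\binom l{l/2}$ eigenspaces with $|s|=0$.

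For the last claim take $l$ as large as possible, so that $l\sim\sqrt{2m}$, and apply Stirling's formula.
\end{proof}

\subsection{Complex Spinors}\label{complex_section}

Over $\CC$ we can degenerate an isotropic subspace using a maximal torus, and this gives an exact answer. We refer to \cite{Deligne} for the facts about spinors used here.

Let $V$ be a nondegenerate complex quadratic space of dimension $m\ge3$, and put $r=\lfloor(m-1)/2\rfloor$. The spin representation (for odd $m$) and the two half-spin representations (for even $m$) have dimension $2^r$. Let $\Sigma$ be a direct sum of such representations, and let $\Gamma\colon\Sigma\otimes\Sigma\to V$ be an equivariant pairing which is symmetric or skew-symmetric. We assume that the scalar form $(\Gamma(-,-),v)$ is nondegenerate for non-null $v$. A subspace is isotropic if $\Gamma$ vanishes on it.

We need the following case of Kleitman's diameter theorem.

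\begin{theorem}[Kleitman \cite{Kleitman}]\label{kleitman_thm}
For $r\ge2$, the largest subset of $\{0,1\}^r$ of Hamming diameter at most $r-2$ has $2^{r-1}-\binom{r-1}{\lfloor (r-1)/2\rfloor}$ elements.
\end{theorem}

The formula also holds for $r=1$, where only the empty set qualifies.

\begin{theorem}\label{complex_thm}
Put $\nu=0$ if $4$ divides $m$. Otherwise let $\nu$ be the number of irreducible representations occurring in $\Sigma$ with odd multiplicity. Then the largest dimension of an isotropic subspace of $\Sigma$ is
\[\frac12\dim\Sigma-\nu\binom{r-1}{\lfloor (r-1)/2\rfloor}.\]
\end{theorem}
\begin{proof}
Nondegeneracy gives the upper bound $\frac12\dim\Sigma$. If $4$ divides $m$, then $\Gamma$ pairs spinors of opposite chirality, and the spinors of one chirality attain this bound.

Otherwise $\Sigma$ is an orthogonal sum of one or two isotypic pieces $\Delta\otimes W$. On each, $\Gamma$ is the product of the standard pairing $\Gamma_\Delta\colon\Delta\otimes\Delta\to V$ with a nondegenerate symmetric or skew form on $W$. Let $T$ be the product of maximal tori of $\mathrm{Spin}(V)$ and of the isometry groups of the spaces $W$. It acts on the projective variety of isotropic subspaces of a given dimension. By Borel's fixed point theorem it is enough to consider $T$-invariant subspaces. Such a subspace is a sum of spaces $L_\lambda\otimes W_\lambda$, where $W_\lambda$ is a weight line and $L_\lambda\subset\Delta$ is spanned by weight vectors. It is isotropic if and only if $\Gamma_\Delta(L_\lambda,L_{-\lambda})=0$ for all $\lambda$.

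For $\lambda\ne0$ nondegeneracy gives $\dim L_\lambda+\dim L_{-\lambda}\le 2^r$, with equality for $L_\lambda=\Delta$ and $L_{-\lambda}=0$. The weight $0$ occurs exactly when $\dim W$ is odd. It remains to maximize the dimension of $L_0$.

The weights of $\Delta$ are vectors with entries $\pm\frac12$, and have multiplicity one. The pairing $\Gamma_\Delta$ is adjoint to Clifford multiplication with respect to a form which pairs opposite weights. A vector of nonzero weight in $V$ acts on spinors as a creation or annihilation operator, and a nonzero vector of weight zero acts invertibly. Consequently two weight vectors pair nontrivially if and only if the sum of their weights is a weight of $V$.
\begin{itemize}
\item If $m=2r+1$, the weights form a cube of dimension $r$. Two of them pair nontrivially exactly when their distance is at least $r-1$.
\item If $m=2r+2$, then $r$ is even and the weights form one parity class in a cube of dimension $r+1$. Two of them pair nontrivially exactly when their distance is $r$. Deleting the last coordinate identifies the parity class with a cube of dimension $r$, and the condition becomes that the distance is $r-1$ or $r$.
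\end{itemize}
In both cases the admissible $L_0$ correspond to the subsets in Theorem \ref{kleitman_thm}.
\end{proof}

\begin{example}
For the complex supertranslation algebra in dimension $11$ with $32$ supercharges, the largest abelian odd subalgebra has dimension $10$. In dimension $10$ the answer is $5$ for $\mathcal N=(1,0)$, $10$ for $\mathcal N=(1,1)$ and $16$ for $\mathcal N=(2,0)$.
\end{example}

\begin{corollary}
If $m=2r+2\equiv 6\pmod 8$, then $c_m\ge 2\binom{r-1}{r/2-1}$. In particular these constants grow exponentially with $m$.
\end{corollary}
\begin{proof}
The complexification of $S$ is the sum of the two half-spin representations. Apply Theorem \ref{complex_thm} to the complexified bracket, with $\nu=2$.
\end{proof}

\section{A Catalogue of Groups with Small Centre}\label{catalogue_section}

\setcounter{subsection}{-1}
\subsection{Conventions}

We now list the numbers $h_j$ for $m\le12$. By Theorem \ref{comparison_thm} they determine the possible pairs of dimensions of submanifolds. We always have $h_m=N$. For $0<j<m$ we have $h_j=N/2$ unless another value is stated.

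\subsection{Centres of Dimension 1, 2, 4, 8, 9, 10 and 12}

Every module is hyperbolic, so $h=N/2$. This includes the real and complex Heisenberg groups.

\subsection{Centres of Dimension 3}

Let $\fv=S_+^{\oplus p}\oplus S_-^{\oplus q}$. Then $\tau=4|p-q|$ is always divisible by $2^{m-1}=4$, and Theorem \ref{main_thm} gives
\[h=2(p+q)-|p-q| .\]

\begin{example}
For $q=0$ we recover the familiar value $h=p$ for the quaternionic Heisenberg group of dimension $4p+3$.
\end{example}

\subsection{Centres of Dimension 5 and 6}\label{dim56}

For $m=5,6,7$ the irreducible modules have dimension $8$. Those for $m=5,6$ are restrictions of an irreducible $\Cl_7$-module.

\begin{lemma}\label{irreducible_lemma}
An irreducible module has $h=2$ for $m=5,6$ and $h=1$ for $m=7$.
\end{lemma}
\begin{proof}
For a unit vector $x$, the vectors $x,J_1x,\dots,J_7x$ form an orthonormal basis. An isotropic subspace containing $x$ therefore lies in the span of $x$ and the $J_ix$ with $i>m$. This settles $m=7$. For $m\le6$ the span of $x$ and $J_7x$ is isotropic, which settles $m=6$.

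For $m=5$ it remains to show that the span of $x,J_6x,J_7x$ is not isotropic. If it were, then for $i\le5$ we would have
\[\langle J_ix,J_6J_7x\rangle=\langle J_iJ_6x,J_7x\rangle=0 .\]
The unit vector $J_6J_7x$ is also orthogonal to $x$, $J_6x$ and $J_7x$, so it would be orthogonal to a basis.
\end{proof}

Thus $c_5=c_6=2$. For $\fv=S^{\oplus\ell}$ we obtain $h=4\ell$ if $\ell$ is even and $h=4\ell-2$ if $\ell$ is odd. For $m=6$ we also have $h_1=h$.

\subsection{Centres of Dimension 7}

Let $\fv=S_+^{\oplus p}\oplus S_-^{\oplus q}$ and $\sigma=|p-q|$. We have $h_1=h_2=N/2$ if $\sigma$ is even and $h_1=h_2=N/2-2$ if $\sigma$ is odd.

By Theorem \ref{cancellation_thm} and the symmetry exchanging $S_+$ and $S_-$, the defect depends only on $\sigma$. Denote it by $d(\sigma)$. It is an even integer, and \eqref{subadditive} gives
\begin{equation}\label{d_subadditive}
d(|\sigma\pm\sigma'|)\le d(\sigma)+d(\sigma').
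\end{equation}

\begin{prop}\label{dim7_prop}
Write $\sigma=8a+b$ with $0\le b\le7$. Then $d(\sigma)-20a$ lies between the following bounds.
\[\begin{array}{c|cccccccc}
b&0&1&2&3&4&5&6&7\\ \hline
\text{lower bound}&0&4&6&8&10&14&16&18\\
\text{upper bound}&0&6&8&14&16&22&24&26
\end{array}\]
\end{prop}
\begin{proof}
Theorem \ref{signature_thm} says that $d(\sigma)\ge5\sigma/2$. Rounding up to an even integer gives the first row.

We have $d(8)=20$ by Proposition \ref{extremal_prop} and $d(1)=6$ by Lemma \ref{irreducible_lemma}. We claim that $d(2)\le8$. On $S_+\otimes\RR^2$ consider the symmetric involution $J_7\otimes\epsilon$, where $\epsilon$ is a rotation by a right angle. It anticommutes with $J_1,\dots,J_6$ and commutes with $J_7$. So its fixed space has dimension $8$, the first six forms vanish on it, and the seventh is symplectic on it. A Lagrangian subspace for the seventh form is isotropic of dimension $4$, which proves the claim.

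The second row now follows from \eqref{d_subadditive}. For $b\le6$ we write $b$ as a sum of twos and at most one $1$. For $b=7$ we write $\sigma=8(a+1)-1$.
\end{proof}

The octonionic Heisenberg group $H^p_\OO$ corresponds to the action of $\operatorname{Im}\OO$ on $\OO^p$ by left multiplication, so that $N=8p$ and $\sigma=p$. The two rows of the table differ by at most $8$, and we obtain the following.

\begin{corollary}\label{oct_cor}
For $H^p_\OO$ we have $\lfloor 11p/4\rfloor-4\le h\le\lfloor 11p/4\rfloor$, with $h=11p/4$ if $8$ divides $p$.
\end{corollary}

\begin{example}
The group $H^8_\OO$ has dimension $71$, and its horizontal space is
\[U\cong\wedge^0\RR^7\oplus\wedge^1\RR^7\oplus\wedge^2\RR^7\oplus\wedge^3\RR^7 .\]
A horizontal subgroup of the largest dimension is $\wedge^0\RR^7\oplus\wedge^2\RR^7$. The possible Hausdorff dimensions of $k$-dimensional submanifolds are exactly the following:
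\begin{itemize}
\item $k$, for $0\le k\le22$,
\item $k+j$, for $1\le j\le6$ and $j\le k\le32+j$,
\item $k+7$, for $7\le k\le71$.
\end{itemize}
\end{example}

The smallest case left undecided by Proposition \ref{dim7_prop} and Lemma \ref{irreducible_lemma} is $H^2_\OO$, where $h$ is $4$ or $5$.

\subsection{Centres of Dimension 11}

The irreducible modules have dimension $64$, and $\binom{10}{5}=252$. For $\fv=S_+^{\oplus p}\oplus S_-^{\oplus q}$, Theorem \ref{main_thm} gives
\[h\le32(p+q)-\frac{63}{8}|p-q|,\]
with equality whenever $16$ divides $p-q$.

\end{document}
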